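\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{Calabi--Yau varieties with prescribed index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize every integer $m\ge 2$ as the index of a smooth projective
Calabi--Yau variety of dimension at most $2\log_2 m$, and of a terminal one of
dimension at most $\lceil\log_2\log_2 m\rceil+2$. If a conjecture of Esser,
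Totaro and Wang holds, our terminal examples exceed the least possible
dimension by at most one, for every $m$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the realization problem for the canonical index:
in which dimensions does a given integer $m$ occur as the index of a
Calabi--Yau variety? The indices are known in dimension at most three (see
\cite{MO}). In higher dimensions, Esser, Totaro and Wang \cite{ETW} and Singh
\cite{Si} found special indices of doubly exponential size. We look instead
for constructions which work for every $m$, and in particular for every prime.

We work over $\C$. A \emph{Calabi--Yau variety} is a normal projective variety
$X$ with $K_X\sim_{\mathbb Q}0$. Its \emph{index} is the least $m>0$ with
$mK_X\sim0$. The same words are used for a pair $(X,D)$, with $K_X+D$ in place
of $K_X$. The pair has \emph{standard coefficients} if all coefficients of $D$
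are of the form $1-1/b$ with $b\in\Z_{>0}$. We put
$\zeta_m=\exp(2\pi\sqrt{-1}/m)$.

We shall construct pairs $(Y,\sigma)$ subject to the following condition.
\begin{itemize}
\item[$(*)_m$] $Y$ is a projective variety with canonical singularities, its
canonical sheaf is generated by a global form $\omega_Y$, and $\sigma$ is an
automorphism of finite order with $\sigma^*\omega_Y=\zeta_m\omega_Y$.
\end{itemize}

Let $s_0,s_1,s_2,\dots=2,3,7,43,1807,\dots$ be Sylvester's sequence, defined by
$s_0=2$ and $s_{n+1}=s_n(s_n-1)+1$. It satisfies
\[
s_n-1=s_0s_1\cdots s_{n-1},\qquad
\frac1{s_0}+\dots+\frac1{s_{n-1}}=1-\frac1{s_n-1}.
\]
Let $\nu(m)$ be the number of ones in the binary expansion of $m$, and set
\[
\ell(m)=\lfloor\log_2m\rfloor+\nu(m)-1\ \le\ 2\lfloor\log_2m\rfloor .
\]
We begin with the two series of examples on which the main Theorem rests.

\begin{example}\label{Ex1}
Let $n\ge1$, $N=s_n-1$ and $2\le m\le 2N$. Put
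\[
(a,b)=\begin{cases}(N-1,\ N+1-m)&\text{if } m\le N+1,\\
(0,\ 2N-m)&\text{if } m>N+1.\end{cases}
\]
Then $a+b+m=2N$, $0\le a,b<N$, and $N-a$ divides $N$. Let $V_{n,m}$ be the
$n$-dimensional hypersurface of degree $2N$ in
$\PP(2N/s_0,\dots,2N/s_{n-1},1,1)$ with equation
\[
x_0^{s_0}+\dots+x_{n-1}^{s_{n-1}}+u^av^b(u^m+v^m)=0 .
\]
With $\eta=\zeta_{mN}$, it has the automorphism $g$ given by
\[
g^*(x_i,u,v)=(\eta^{aN/s_i}x_i,\ \eta^Nu,\ v).
\]
\end{example}

\begin{example}\label{Ex2}
Let $m\ge3$. We write
\[
m=h_0+\dots+h_r,\qquad N=2^k,\qquad h_j\mid N,\qquad k,r\ge1
\]
in the following way. If $m$ is not a power of $2$, we take the binary
expansion of $m$ and $k=\lfloor\log_2m\rfloor$. If $m$ is a power of $2$, we
take $r=1$ and $h_0=h_1=N=m/2$. In both cases $k+r=\ell(m)$.

Let $P$ be the toric $\PP^k$-bundle over $\PP^r$ with base coordinates
$z_0,\dots,z_r$ and fiber coordinates $y_0,\dots,y_k$, of bidegrees
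\[
\deg z_j=(1,0),\qquad \deg y_0=(0,1),\qquad \deg y_i=(m,1)\quad(i\ge1).
\]
Consider the polynomials
\begin{align*}
\Phi&=y_0(z_0^m+\dots+z_r^m)+y_1+\dots+y_k,\\
M&=z_0^{h_0}\cdots z_r^{h_r}\cdot y_0\cdot y_1^{N/2}y_2^{N/4}\cdots y_k^{N/2^k}.
\end{align*}
Their bidegrees are $(m,1)$ and $(mN,N)$. The hypersurface
$W_m=\{\Phi=0\}$ has dimension $\ell(m)-1$.

Let $D$ be the toric boundary of $P$. The invariant volume form of the torus
trivializes $K_P+D$. So the Poincar\'e residue identifies
$\mathcal O_P(W_m)|_{W_m}$ with $\mathcal O(K_{W_m}+D|_{W_m})$. Under this
identification the section $M/\Phi^N$ of $\mathcal O_P(NW_m)$ restricts to a
rational $N$-canonical form $\Omega_m$ on $W_m$. We shall extract an $N$-th
root of $\Omega_m$ by $k$ double covers, each preceded by blow-ups
(Proposition \ref{PropDouble}). We denote the resulting variety by $Y_m$.
\end{example}

\begin{remark}\label{RemEx}
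(1) For $m=2N-1$, Example \ref{Ex1} is the hypersurface underlying the
extremal examples of \cite{ETW} and \cite{Si}. In particular $V_{2,11}$ is a
model of Kondo's K3 surface with an automorphism of order $66$ \cite{Kon}. The
other values of $m$ are reached by letting the binary form acquire roots of
high multiplicity at $u=0$ and $v=0$.

(2) Resolving a double cover by separating the components of its branch
divisor is a classical device; Cynk and Hulek \cite{CH} used it to construct
Calabi--Yau manifolds. Locally, Proposition \ref{PropDouble} is also closely
related to the crepant resolutions of Dais, Henk and Ziegler \cite{DHZ}. The
point of Example \ref{Ex2} is that only powers of $2$ enter the singularities
to be resolved, although $m$ is arbitrary.
\end{remark}

We can now state the result.

\begin{theorem}[Main Theorem]\label{ThA}
Let $m\ge2$ be an integer.
\begin{itemize}
\item[(1)] If $m\ge3$, there is a pair $(Y,\sigma)$ satisfying $(*)_m$ with $Y$
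smooth of dimension $\ell(m)-1$ and $H^0(Y,\Omega_Y^i)=0$ for $0<i<\dim Y$.
\item[(2)] If $m\ge3$, there is a smooth Calabi--Yau variety of index $m$ in
every dimension $\ge\ell(m)$.
\item[(3)] If $n\ge1$ and $m\le2(s_n-1)$, there is a pair $(Y,\sigma)$
satisfying $(*)_m$ with $\dim Y=n$.
\item[(4)] Under the assumption of $(3)$, $m$ is the index of a klt
Calabi--Yau pair of dimension $n$ with standard coefficients, and of a
terminal Calabi--Yau variety of dimension $n+1$.
\end{itemize}
\end{theorem}

Let $d_{\rm sm}(m)$ and $d_{\rm term}(m)$ be the least dimensions of a smooth
and of a terminal Calabi--Yau variety of index $m$. Let $n(m)$ be the least
$n\ge1$ with $m\le2(s_n-1)$. According to \cite[Conjecture 4.2]{ETW}, the index
of a terminal Calabi--Yau variety of dimension $d$ should be at most
$(s_{d-1}-1)(2s_{d-1}-3)$.

\begin{corollary}\label{Cor}
Let $m\ge2$.
\begin{itemize}
\item[(1)] We have $d_{\rm sm}(m)\le2\lfloor\log_2m\rfloor$ and
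\[
d_{\rm term}(m)\le n(m)+1\le\lceil\log_2\log_2m\rceil+2 .
\]
\item[(2)] If the conjecture just quoted holds, then $d_{\rm term}(m)$ is
either $n(m)$ or $n(m)+1$.
\item[(3)] There is an isolated log canonical singularity of index $m$ and of
dimension at most $2\lfloor\log_2m\rfloor+1$ which is not klt.
\end{itemize}
\end{corollary}

\begin{remark}
(1) Singh \cite{Si} constructed a smooth Calabi--Yau $d$-fold of index
$(s_{d-1}-1)(2s_{d-1}-3)$. This realizes the divisors of one particular number
in each dimension. For an arbitrary prime $p\ge5$, the best earlier bound known
to us is $d_{\rm sm}(p)\le(p+1)/2$, which comes from an abelian variety with
multiplication by $\Z[\zeta_p]$. Theorem \ref{ThA} replaces this linear bound
by a logarithmic one. For instance, $65537$ is the index of a smooth variety
of dimension $17$.

(2) Masamura \cite{Ma} proved that for $n\ge2$ every $m$ with
$\varphi(m)\le2n+2$ is the index of a klt Calabi--Yau pair of dimension $n$.
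By Theorem \ref{ThA}~(4), every $m$ up to $84$, $3612$ and $6526884$ occurs for
$n=3$, $4$ and $5$, respectively.

(3) A bound $d_{\rm term}(m)=O(\log\log m)$ can also be deduced from the recent
theorem on short Egyptian fractions (\cite{O1}; see also \cite{BD}), by using
weighted Fermat hypersurfaces. This gives a larger multiplicative constant and
singular varieties, so it yields neither Corollary \ref{Cor}~(2) nor Theorem
\ref{ThA}~(2). We do not use that theorem.

(4) Our unconditional results are upper bounds for the dimension. We do not
determine the full set of indices in any dimension $\ge4$. The lower bound in
Corollary \ref{Cor}~(2) is conditional. That $d_{\rm term}(m)$ tends to
infinity with $m$ is a case of the index conjecture, for which see \cite{O2}.
\end{remark}

Our method leaves a gap between the smooth and the terminal case.

\begin{question}
Is $d_{\rm sm}(m)=O(\log\log m)$?
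\end{question}

\section{Proof of the main Theorem}

We keep the notation of \S1. First we reduce (2) and (4) of Theorem \ref{ThA}
to (1) and (3). The twist by a translation in the next lemma is the classical
construction of bielliptic surfaces; it is used for the same purpose in
\cite{ETW} and \cite{Si}.

\begin{lemma}\label{LemTwist}
Suppose that $(Y,\sigma)$ satisfies $(*)_m$, and let $n=\dim Y$.
\begin{itemize}
\item[(1)] There is a klt Calabi--Yau pair of dimension $n$ and index $m$ with
standard coefficients.
\item[(2)] In every dimension $\ge n+1$ there is a terminal Calabi--Yau variety
of index $m$. It can be chosen smooth if $Y$ is smooth.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $q:Y\to Z=Y/\langle\sigma\rangle$ be the quotient. The ramification
formula gives $K_Y=q^*(K_Z+\Delta)$, where $\Delta$ has standard coefficients.
The pair $(Z,\Delta)$ is klt by \cite[Proposition 5.20]{KM}. A rational
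$j$-canonical form $\alpha$ on $Z$ has divisor $-j\Delta$ if and only if
$q^*\alpha$ has divisor $0$, that is, $q^*\alpha\in\C^*\omega_Y^{\otimes j}$.
Such an $\alpha$ exists exactly when $\omega_Y^{\otimes j}$ is
$\sigma$-invariant, that is, when $m\mid j$.

(2) If $Y$ is not terminal, take a $\sigma$-equivariant resolution and run the
$\langle\sigma\rangle$-equivariant minimal model program over $Y$ \cite{BCHM}.
Since $Y$ is canonical, the result is a projective terminal variety which is
crepant over $Y$ and on which $\sigma$ acts. So we may assume $Y$ terminal.

Let $A$ be an abelian variety of any positive dimension, with volume form
$\omega_A$. Let $t$ be a translation of $A$ of the same order as $\sigma$. The
group generated by $(\sigma,t)$ acts freely on $Y\times A$. Hence the quotient
$X$ is projective and terminal, and it is smooth if $Y$ is. The generator
multiplies $\omega_Y\wedge\omega_A$ by $\zeta_m$. As in (1), $jK_X\sim0$ if and
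only if $m\mid j$.
\end{proof}

Next we treat the smooth case. Let $N$ be a power of $2$ and $c\in\C^*$. By a
\emph{triple of level $N$ with multiplier $c$} we mean $(W,\Omega,g)$, where
$W$ is a smooth connected projective variety, $\Omega\ne0$ is a rational
$N$-canonical form, and $g$ is an automorphism of finite order with
$g^*\Omega=c\,\Omega$, such that
\[
\Div\Omega=\sum_i(w_i-N)D_i
\]
and the following conditions hold.
\begin{itemize}
\item[(a)] The $D_i$ are smooth $g$-stable divisors, possibly disconnected or
empty. They have no common components, and $\sum D_i$ has simple normal
crossings.
\item[(b)] Each $w_i$ is a positive divisor of $N$. We call it the
\emph{weight} of $D_i$.
\item[(c)] Some non-empty $D_i$ has weight $1$.
\end{itemize}
In a triple of level $1$, the form $\Omega$ is a nowhere vanishing regular
canonical form.

\begin{proposition}\label{PropDouble}
Let $(W,\Omega,g)$ be a triple of level $N\ge2$ with multiplier $c$, and let
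$c'$ be either square root of $c$. Then there are a triple $(W',\Omega',g')$ of
level $N/2$ with multiplier $c'$, and an equivariant generically finite
morphism $\pi:W'\to W$ of degree $2$, such that
$\pi^*\Omega=(\Omega')^{\otimes2}$.
\end{proposition}

We first modify $W$ birationally.

\begin{claim}\label{ClaimSep}
After equivariant blow-ups, we may assume that the divisors of weight $1$ are
pairwise disjoint.
\end{claim}

\begin{proof}
Suppose that two of them, $D_i$ and $D_j$, meet. Their intersection is smooth
of pure codimension $2$ and is $g$-stable. Blow it up, and let $E$ be the whole
exceptional divisor. Then $g$ lifts. The strict transforms of the given
divisors, together with $E$, again satisfy (a).

No third divisor contains a component of the center. Hence the pullback of
$\Omega$ has order
\[
N+(1-N)+(1-N)=2-N
\]
along each component of $E$, the first term coming from the Jacobian. Thus $E$
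has weight $2$, which divides $N$, and we again have a triple of level $N$ with
multiplier $c$.

The strict transforms of $D_i$ and $D_j$ are disjoint, and no new divisor of
weight $1$ has appeared. So the number of intersecting pairs of divisors of
weight $1$ has dropped, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropDouble}]
By Claim \ref{ClaimSep} and (c), the union $B$ of the divisors of weight $1$ is
smooth and non-empty. Since $N$ and all other weights are even, $B$ is exactly
the locus where $\Omega$ has odd order.

Choose a non-zero rational canonical form $\theta$ on $W$ and write
$\Omega=f\theta^{\otimes N}$. Then $\Div f\equiv B$ modulo $2$. In particular
$f$ is not a square. Let $\pi:W'\to W$ be the normalization of $W$ in
$\C(W)(\sqrt f)$. It is a connected projective double cover, branched exactly
along $B$. At a point of $B$, choose local coordinates $t_1,\dots,t_d$ in which
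$B$ is $t_1=0$ and the other $D_i$ through the point are coordinate
hyperplanes. Then $\sqrt{t_1},t_2,\dots,t_d$ are local analytic coordinates on
$W'$. So $W'$ is smooth. Moreover the ramification divisor $R$ and the divisors
$\pi^{-1}(D_i)$ with $w_i\ge2$ are smooth, and their sum has simple normal
crossings.

Put $\Omega'=\sqrt f\,(\pi^*\theta)^{\otimes N/2}$. Its square $\pi^*\Omega$
has order $2(1-N)+N=2-N$ along $R$, and order $w_i-N$ along $\pi^{-1}(D_i)$ for
$w_i\ge2$. Therefore
\[
\Div\Omega'=\Bigl(1-\frac N2\Bigr)R+
\sum_{w_i\ge2}\Bigl(\frac{w_i}2-\frac N2\Bigr)\pi^{-1}(D_i).
\]
The new weights $1$ and $w_i/2$ divide $N/2$, and $R$ is non-empty.

Finally, let $\rho$ be the rational function $\theta/g^*\theta$. Then
$g^*f=c\rho^Nf$. So $g^*$ extends to an automorphism of $\C(W')$ by
\[
\sqrt f\longmapsto c'\rho^{N/2}\sqrt f .
\]
By the functoriality of normalization, this defines an automorphism $g'$ of
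$W'$ lifting $g$. Its order divides twice that of $g$. It preserves $R$ and
each $\pi^{-1}(D_i)$, and $(g')^*\Omega'=c'\Omega'$.
\end{proof}

We apply this to Example \ref{Ex2}. Let $g_m$ be the automorphism of $P$ which
multiplies $z_r$ by $\zeta_m$ and fixes the other coordinates.

\begin{lemma}\label{LemTriple}
$(W_m,\Omega_m,g_m)$ is a triple of level $N=2^k$ with multiplier
$\zeta_m^{h_r}$.
\end{lemma}

\begin{proof}
Eliminating $y_k$, we see that $W_m$ is a $\PP^{k-1}$-bundle over $\PP^r$. So it
is smooth, connected and projective.

We check that $W_m$ is transverse to every intersection of components of $D$.
Such an intersection is given by $y_i=0$ $(i\in I)$ and $z_j=0$ $(j\in J)$, for
proper subsets $I\subset\{0,\dots,k\}$ and $J\subset\{0,\dots,r\}$. Since $P$
is the quotient of $(\C^{r+1}\setminus0)\times(\C^{k+1}\setminus0)$ by a free
action of $(\C^*)^2$, it suffices to show that the restriction of $\Phi$ to the
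corresponding locus upstairs has nowhere vanishing differential. If some
$i\ge1$ is not in $I$, this follows from $\partial\Phi/\partial y_i=1$.
Otherwise $I=\{1,\dots,k\}$ and $y_0\ne0$. The restriction is then
$y_0\sum_{j\notin J}z_j^m$, and its differential is non-zero because some
$z_j$ is non-zero.

Thus the coordinate divisors cut out smooth, possibly empty, divisors on $W_m$,
whose sum is reduced with simple normal crossings. They are all $g_m$-stable.
This proves (a).

As a section of $N(K_{W_m}+D|_{W_m})$, the form $\Omega_m$ has the divisor of
the monomial $M$. Hence the weight of each coordinate divisor is the exponent
of that coordinate in $M$. These exponents divide $N$, which gives (b).

The divisor $y_k=0$ has weight $1$. It is non-empty, since it contains the
points with $y_1=\dots=y_k=0$ and $\sum z_j^m=0$, which exist as $r\ge1$. This
gives (c).

Lastly, $g_m$ preserves $\Phi$ and the invariant volume form of the torus, and
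it multiplies $M$ by $\zeta_m^{h_r}$.
\end{proof}

\begin{proposition}\label{PropSmooth}
Theorem $\ref{ThA}$~$(1)$ holds.
\end{proposition}

\begin{proof}
Put $\lambda=\zeta_{mN}^{h_r}$, so that the multiplier in Lemma \ref{LemTriple}
is $\lambda^N$. Apply Proposition \ref{PropDouble} $k$ times, choosing the
multipliers $\lambda^{N/2},\lambda^{N/4},\dots,\lambda$ in turn. We obtain a
triple $(Y_m,\omega,g)$ of level $1$ with multiplier $\lambda$. Thus $Y_m$ is a
smooth projective variety of dimension $\ell(m)-1$, and $\omega$ generates its
canonical sheaf. The automorphism $\sigma=g^{N/h_r}$ has finite order and
satisfies $\sigma^*\omega=\zeta_m\omega$.

It remains to consider forms of intermediate degree. On the chart $z_0=y_0=1$
of $W_m$ we have, up to a non-zero constant,
\[
\Omega_m=M\,\theta^{\otimes N},\qquad
\theta=\frac{dz_1\wedge\dots\wedge dz_r\wedge dy_1\wedge\dots\wedge dy_{k-1}}
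{z_1\cdots z_r\,y_1\cdots y_k}.
\]
Hence $\C(Y_m)=\C(W_m)(M^{1/N})$. Substitute $z_j=Z_j^N$ and $y_i=T_i^{mN}$ for
$i,j\ge1$. Then $M$ becomes an $N$-th power, so $\C(Y_m)$ embeds in the function
field of the Fermat hypersurface
\[
1+Z_1^{mN}+\dots+Z_r^{mN}+T_1^{mN}+\dots+T_k^{mN}=0 .
\]
Its projective closure is smooth, has the same dimension as $Y_m$, and
dominates $Y_m$ rationally. By the Lefschetz hyperplane theorem it has no
non-zero holomorphic $i$-forms for $0<i<\dim Y_m$. The same therefore holds for
$Y_m$.
\end{proof}

Finally we turn to Example \ref{Ex1}. From now on $N=s_n-1$.

\begin{lemma}\label{LemCan}
The variety $V=V_{n,m}$ has canonical singularities. Its canonical sheaf is
generated by a global form $\omega$ with $g^*\omega=\eta^{N-a}\omega$.
\end{lemma}

\begin{proof}
Let $F$ be the defining polynomial, and let $C$ be the affine hypersurface
$\{F=0\}\subset\C^{n+2}$ with the origin removed. The polynomial $F-x_0^2$ is
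not a square, because $u^av^b(u^m+v^m)$ has simple linear factors. So $F$ is
irreducible.

At a singular point of $C$, all the $x_i$ vanish and $(u:v)$ is a multiple root
of $u^av^b(u^m+v^m)$. Thus either $u=0$ and $a\ge2$, or $v=0$ and $b\ge2$.
Neither case occurs for $n=1$, since then $a,b<N=2$. In the first case we absorb
the unit $v^b(u^m+v^m)$ into $u^a$. We find that $C$ is analytically the product
of a disc with the Brieskorn singularity
\[
x_0^{s_0}+\dots+x_{n-1}^{s_{n-1}}+u^a=0 .
\]
A Brieskorn singularity is canonical when the sum of the reciprocals of its
exponents exceeds $1$ \cite[Proposition 4.3]{Re}. Here the sum is
$1-1/N+1/a$, which exceeds $1$ because $a<N$. The second case is the same, as
$b<N$. So $C$ is normal with rational singularities. The same holds for its
quotient $V=C/\C^*$ by Boutot's theorem \cite{Bo}.

The sum of the weights of the variables is $2N(1-1/N)+2=2N=\deg F$. Hence the
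residue of
\[
\frac{dx_0\wedge\dots\wedge dx_{n-1}\wedge du\wedge dv}{F}
\]
is a $\C^*$-invariant volume form on the smooth locus of $C$. Its contraction
with the Euler vector field descends to a rational canonical form $\omega$ on
$V$. Since $u$ and $v$ have weight $1$, the action of $\C^*$ is free outside
$u=v=0$. The locus $u=v=0$ and the singular locus have codimension at least $2$
in $C$, or are empty. Therefore $\Div\omega=0$, and $K_V\sim0$. A variety with
rational singularities and Cartier canonical divisor is canonical
\cite[Corollary 5.24]{KM}.

Since $\eta^{mN}=1$, we have $g^*F=\eta^{aN}F$. Since $\sum_{i<n}N/s_i=N-1$, the
determinant of $g$ on $\C^{n+2}$ is $\eta^{a(N-1)+N}$. The quotient of these two
factors is $\eta^{N-a}$, as asserted.
\end{proof}

Recall that $N-a$ divides $N$. By Lemma \ref{LemCan}, the automorphism
$\sigma=g^{N/(N-a)}$ multiplies $\omega$ by $\eta^N=\zeta_m$. Thus
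$(V_{n,m},\sigma)$ satisfies $(*)_m$, which proves Theorem \ref{ThA}~(3). Parts
(2) and (4) follow from (1) and (3) by Lemma \ref{LemTwist}. The main Theorem is
proved.

\begin{proof}[Proof of Corollary \ref{Cor}]
(1) The first bound is Theorem \ref{ThA}~(2) when $m\ge3$. For $m=2$ we take an
Enriques surface. The inequality $d_{\rm term}(m)\le n(m)+1$ is Theorem
\ref{ThA}~(4). From $s_1-1=2$ and $s_{n+1}-1>(s_n-1)^2$ we get
$s_n-1\ge2^{2^{n-1}}$. Hence $n(m)\le\lceil\log_2\log_2m\rceil+1$.

(2) Let $d=d_{\rm term}(m)$. The conjecture gives
\[
m\le(s_{d-1}-1)(2s_{d-1}-3)<2s_{d-1}(s_{d-1}-1)=2(s_d-1).
\]
So $n(m)\le d$, and we conclude by (1).

(3) By (1) there is a smooth Calabi--Yau variety $X$ of index $m$ and dimension
at most $2\lfloor\log_2m\rfloor$. Let $L$ be an ample line bundle on $X$, and
consider the cone $\operatorname{Spec}\bigoplus_{j\ge0}H^0(X,L^{\otimes j})$.
It is smooth away from the vertex. As $K_X\sim_{\mathbb Q}0$, it is log
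canonical and not klt \cite[Lemma 3.1]{Kol}. Its $j$-th canonical multiple is
Cartier if and only if $\mathcal O_X(jK_X)$ is a power of $L$
\cite[Proposition 3.14]{Kol}. Since $K_X$ is numerically trivial, this means
that $jK_X\sim0$, that is, $m\mid j$.
\end{proof}

\end{document}
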